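# Pointwise information–estimation relations beyond the variance, and the Venkat–Weissman coupling conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the white Gaussian channel, let Z be the information density minus half the squared filtering error. Venkat and Weissman proved that Z has mean zero and variance equal to the filtering MMSE. We prove that its third moment is −6 times the gap between the filtering and smoothing MMSEs, for every finite-energy input for which this moment exists. We also show that the causal, anticausal and SNR-averaged noncausal squared errors have equal variances, and that no analogous identity holds for the fourth moment of Z. For discrete messages we find the exact infinite-horizon law of Z. Finally, we extend the pointwise identity and its variance formula to non-Brownian couplings of the noise, and prove the coupling conjecture of Venkat and Weissman with explicit gaps.

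## 1. Setting and known results

Let K be a real separable Hilbert space; the main case is K = ℝ. Let X be a random element of L²([0,T];K) with E‖X‖² < ∞, and let W be an independent (cylindrical) Brownian motion on K. The channel is

$$dY_t=X_t\,dt+dW_t .$$

Write $\imath=\log (dP_{Y|X}/dP_Y)$ for the information density and $I=E\imath$. The filtering and smoothing errors are

$$e_t=X_t-E[X_t|Y_0^t],\qquad \varepsilon_t=X_t-E[X_t|Y_0^T].$$

Put

$$A=\int_0^T|e_t|^2dt,\qquad \mathsf c=EA,\qquad \mathsf m=E\int_0^T|\varepsilon_t|^2dt,\qquad Z=\imath-\tfrac12A .$$

For a constant input, time plays the role of the signal-to-noise ratio (SNR). With T = s we then have $\mathsf c=\int_0^s\mathrm{mmse}(t)\,dt$ and $\mathsf m=s\,\mathrm{mmse}(s)$.

Duncan [1] proved that $\mathsf c=2I$. Guo, Shamai and Verdú [2] proved that $I'(s)=\frac12\mathrm{mmse}(s)$, and deduced that the causal, anticausal and SNR-averaged noncausal squared errors have equal means. The main theorem of Venkat and Weissman [3, Propositions 1, 3 and Theorems 1, 3, 10] is

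$$Z=\int_0^T\langle e_t,dW_t\rangle,\qquad E[Z|X]=0,\qquad EZ^2=\mathsf c=2I. \tag{1}$$

They left two problems about Gaussian noise.

- Do higher moments of Z have a similar meaning [3, §V]?
- Among their three couplings of the noise across SNRs, is Var Z always smallest for independent noise and largest for a single common noise? They conjectured this for all finite-power inputs [3, §III-D].

Jiao, Venkat and Weissman [4] later extended the martingale decomposition in (1) to semimartingale channels, including Poisson channels. Milanian, Dytso and Cardone [5] recently represented Sibson's information and Rényi entropy by MMSEs under tilted distributions. To my knowledge, both problems have remained open.

## 2. New results

### Higher moments

**Theorem 1.** Let E‖X‖² < ∞.

(a) The variable $\bar\imath=\imath-E[\imath|X]$ satisfies $E\bar\imath^{\,2}\le \mathsf m$ and $E[Z\bar\imath]=\mathsf m$.

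(b) $E|Z|^3<\infty$ if and only if $E|\imath|^{3/2}<\infty$. This holds in particular when E‖X‖³ < ∞. Whenever it holds,

$$\boxed{EZ^3=-6(\mathsf c-\mathsf m).}$$

(c) With both sides possibly infinite,

$$\operatorname{Var}A=4\operatorname{Var}\imath+4\mathsf c-8\mathsf m .$$

Thus $-12I\le EZ^3\le0$, and the smoothing MMSE can be read from the law of Z as $\mathsf m=EZ^2+EZ^3/6$. For a constant input, (b) says that $EZ^3=-12\,(I(s)-sI'(s))$.

For the next statement, let ξ be a real process on [0,T] with finite expected energy. Observe it through $dY^{(\gamma)}_t=\gamma\xi_t\,dt+d_tW_{t,\gamma}$, where W is an independent Brownian sheet, as in [3]. Let $A_\to$ and $A_\leftarrow$ be the integrated squared errors of the causal and anticausal filters at γ = 1. Let $A_{\rm snr}$ be the integrated squared smoothing error, averaged over γ ∈ [0,1].

**Corollary 2.** $\operatorname{Var}A_\to=\operatorname{Var}A_\leftarrow=\operatorname{Var}A_{\rm snr}$. If $E|\imath|^{3/2}<\infty$, the three corresponding variables Z have the same first three moments.

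**Proposition 3.** There is a Gaussian input for which $EZ^4$ changes under time reversal. Hence $EZ^4$ is not determined by $\mathsf c$, $\mathsf m$ and the law of $\imath$, even if these are known at every SNR.

For discrete messages, all moments become universal at infinite horizon. Let $A_t$ and $Z_t$ denote A and Z at horizon t.

**Theorem 4.** Let $(X_t)_{t\ge0}$ be a function of a discrete message θ with mass function p, with finite expected energy on bounded intervals. Suppose θ is almost surely determined by $Y_0^\infty$, and put $h=\log(1/p(\theta))$. Then, on an extension of the probability space,

$$A_\infty=\tau_h:=\inf\{u:B_u+u/2=h\},\qquad Z_\infty=h-\tau_h/2,$$

where B is a Brownian motion independent of θ. Consequently

$$E\exp\!\Big(-\frac{\alpha(\alpha-1)}2A_\infty\Big)=\sum_jp(j)^\alpha\qquad(\alpha\ge\tfrac12). \tag{2}$$

For n ≥ 2, the n-th cumulant of $Z_\infty$ given θ is $(-1)^n\frac{(2n-2)!}{(n-1)!}h$.

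On a finite horizon, every finite-energy input that is a function of θ satisfies $E\varphi(Z)\le E\varphi(h-\tau_h/2)$ for all convex φ ≥ 0.

So the law of the total squared error does not depend on the signals used to send θ. Formula (2) gives Rényi entropies from the ordinary estimator under the true law, with no tilting.

### Other couplings of the noise

Now let X ∈ K be a constant input with E|X|² < ∞, and let

$$Y_t=tX+G_t,\qquad 0\le t\le s .$$

Here G is a centred Gaussian process independent of X, with covariance $R(r,t)\,\mathrm{Id}_K$ and R(t,t) = t. Each $Y_t$ is the usual Gaussian channel at SNR t. Put

$$e_t=X-E[X|Y_t],\qquad \Sigma_t=\operatorname{Cov}(X|Y_t),\qquad Z_R=\imath(X;Y_s)-\tfrac12\int_0^s|e_t|^2dt .$$

Call R *persistent* if:

1. the increments are nonnegatively correlated, that is, $R(r,t)=\Gamma([0,r]\times[0,t])$ for a positive measure Γ;
2. R(t,s) is a Lipschitz function of √t.

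Examples are Brownian noise, R = r∧t, and common noise $G_t=\sqrt t\,N$, where $R=\sqrt{rt}$. So are the interpolating kernels $(r\wedge t)^\beta(r\vee t)^{1-\beta}$ with ½ ≤ β ≤ 1, and their convex combinations.

Define a positive measure ν by

$$\int\psi\,d\nu=\int\!\!\int\psi(r,t)\,1_{a<r}\,1_{b<t}\;\Gamma(dr,db)\,\Gamma(da,dt).$$

Let Ψ(r,t,z) ≥ 0 be the value of $E\operatorname{tr}(\Sigma_r\Sigma_t)$ when $G_r$ and $G_t$ have cross-covariance $z\,\mathrm{Id}_K$.

**Theorem 5.** For persistent R, the variable $Z_R$ is the Skorokhod integral of e with respect to G, and

$$\operatorname{Var}Z_R=2I+\int\!\Big(\int_{r\wedge t}^{R(r,t)}\!\Psi(r,t,z)\,dz\Big)\Gamma(dr,dt)+\int\Psi(r,t,R(r,t))\,\nu(dr,dt). \tag{3}$$

In particular, $\operatorname{Var}Z_R\ge2I$. For nonconstant X, equality holds if and only if G is Brownian.

The Brownian case is (1) for constant inputs.

The conjecture concerns the variances $V_{\rm ind}$, $V_{\rm Br}$ and $V_{\rm com}$ for independent, Brownian and common noise. The independent coupling is defined in [3, §III-C] as a limit with $Z=\bar\imath$, so $V_{\rm ind}=E\bar\imath^{\,2}$.

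**Corollary 6.** The conjectured ordering $V_{\rm ind}\le V_{\rm Br}\le V_{\rm com}$ holds for every K and every finite-power input. If K = ℝᵈ, then

$$\boxed{V_{\rm ind}\le\frac d2\big(1-e^{-4I/d}\big)\le V_{\rm Br}=2I\le 2I+\frac{I^2}d\le V_{\rm com}.}$$

The first inequality is an equality for isotropic Gaussian inputs.

For a standard normal input, [3] gives $V_{\rm com}=2I^2+\arctan^2\!\sqrt s$. Hence $V_{\rm com}-2I\sim\frac43I^2$ as s → 0. For d = 1, the best coefficient of I² therefore lies between 1 and 4/3; I do not determine it.

## 3. Tools

Let D be the Malliavin derivative with respect to the noise, with X treated as a parameter. Its adjoint δ is the Skorokhod integral. We use three standard facts [6, §§1.2–1.3].

- **(M1)** D is closed, and $E(F-E[F|X])^2\le E\|DF\|^2$.
- **(M2)** For Brownian noise, δ agrees with the Itô integral on adapted square-integrable processes.
- **(M3)** If $u\in\mathbb D^{1,2}$, then $E\delta(u)^2=E\|u\|^2+E\langle Du,(Du)^*\rangle$, where * swaps the two tensor factors. In particular, $\delta:\mathbb D^{1,2}\to L^2$ is bounded.

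The link between D and smoothing is due to Zakai [7]. Bounding the variance of an information density by the Poincaré inequality in (M1) is also a known idea; see [8].

Suppose a Hilbert-valued signal σ = σ(X) is observed in independent white noise W. Let primes refer to an independent copy of X, and let E′ integrate over that copy. The Bayes and Cameron–Martin formulas give, for integrable U = U(X),

$$\imath=-\log E'\Lambda,\qquad E[U|Y]=\frac{E'[U'\Lambda]}{E'\Lambda},\qquad \Lambda=e^{W(\sigma'-\sigma)-\|\sigma'-\sigma\|^2/2}. \tag{4}$$

**Lemma 7.** Let $\sigma^n\to\sigma$ in probability and $U^n\to U$ in $L^p$, where p ∈ {1,2} and all these variables are Hilbert-valued functions of X. Use the same noise for all n. Then $\imath^n\to\imath$ in probability, and $E[U^n|Y^n]\to E[U|Y]$ in $L^p$.

*Proof.* The positive variables $\Lambda^n$ converge to Λ in probability, and all have mean one. By Scheffé's lemma they converge in L¹. Since E′Λ > 0, formula (4) gives $\imath^n\to\imath$ in probability.

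For bounded U it also gives $E[U|Y^n]\to E[U|Y]$ in probability, hence in $L^p$. The general case follows because bounded functions are dense and conditional expectations are $L^p$ contractions. ∎

In the setting of §1, choose finitely valued functions $X^n$ of X with $E\|X^n-X\|^2\to0$. Passing to a subsequence, $X^n_t\to X_t$ in L² for almost every t. Apply the lemma to the signals $X1_{[0,t]}$ and X. The bound $E|e^n_t|^2\le E|X^n_t|^2$ gives uniform integrability in t, so

$$\imath^n\to\imath\text{ in probability},\qquad E\|e^n-e\|^2\to0,\qquad E\|\varepsilon^n-\varepsilon\|^2\to0. \tag{5}$$

This also justifies (1) for general K. For finitely valued X, the process $L_t=E'\Lambda_t$ at horizon t satisfies $dL_t=-L_t\langle e_t,dW_t\rangle$. Itô's formula for −log L gives (1), and (5) lets us pass to the limit.

## 4. Proofs of Theorem 1 and Corollary 2

**Part (a).** Given X, the variable $\imath^n$ is a smooth function of finitely many Gaussians, with bounded gradient. Differentiating (4) gives

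$$D\imath^n=X^n-E[X^n|Y^n]=\varepsilon^n .$$

By (1) and (M2), $Z^n=\delta(e^n)$. Hence

$$E[Z^n\bar\imath^{\,n}]=E\langle e^n,\varepsilon^n\rangle=E\|\varepsilon^n\|^2 . \tag{6}$$

The last equality holds because $e^n-\varepsilon^n$ is a function of the output, and so is orthogonal to $\varepsilon^n$.

By (M1) and (5), $\bar\imath^{\,n}$ is Cauchy in L². Its limit J satisfies E[J|X] = 0 and $EJ^2\le\mathsf m$. The variable $\imath-J$ is the limit in probability of $E[\imath^n|X]$, so it is a function of X. Since $\imath$ is integrable by (1), it follows that $J=\bar\imath$.

Finally, $Z^n\to Z$ in L² by the Itô isometry. Letting n → ∞ in (6) proves (a).

**Part (b).** We have $A=2\imath-2Z$ and Z ∈ L². Therefore $A\in L^{3/2}$ if and only if $\imath\in L^{3/2}$. The continuous martingale $Z_t$ has quadratic variation $A_t$. By the Doob and Burkholder–Davis–Gundy inequalities, the following are equivalent: $A\in L^{3/2}$; Z ∈ L³; $\sup_t|Z_t|\in L^3$. This proves the integrability criterion.

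Jensen's inequality in (4) gives

$$Z\le\imath\le W(X-EX)+\tfrac12E'\|X'-X\|^2 .$$

So the criterion holds when E‖X‖³ < ∞.

Now assume the criterion. By Itô's formula, $Z_t^3-3Z_tA_t$ is a local martingale, and by Hölder's inequality its supremum is integrable. Therefore

$$EZ^3=3E[ZA]=6E[Z\imath]-6EZ^2 .$$

The product $Z\,E[\imath|X]$ is integrable by Hölder's inequality, and it has mean zero because E[Z|X] = 0. Thus $E[Z\imath]=E[Z\bar\imath]=\mathsf m$. Since $EZ^2=\mathsf c$, part (b) follows.

**Part (c).** We have $E[A|X]=2E[\imath|X]$ and $A-E[A|X]=2\bar\imath-2Z$. By (a),

$$E\operatorname{Var}(A|X)=4E\bar\imath^{\,2}+4\mathsf c-8\mathsf m .$$

Add $\operatorname{Var}E[A|X]=4\operatorname{Var}E[\imath|X]$ to both sides. ∎

**Proof of Corollary 2.** The three errors are the variable A for three instances of §1:

- the input $\xi_t$, with noise $W_{t,1}$;
- the input $\xi_{T-t}$, with noise $W_{T,1}-W_{T-t,1}$;
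- the constant input ξ ∈ K = L²[0,T], with time parameter γ ∈ [0,1].

The variable Λ in (4) is the same in all three cases. Hence so are $\imath$, $\mathsf m$ and $\mathsf c=2E\imath$. Apply Theorem 1. ∎

## 5. Proof of Proposition 3

Let X be a centred real Gaussian process with a finite-rank covariance operator C. Its filter has the form $\int_0^tg(t,u)\,dY_u$, where g is a Hilbert–Schmidt Volterra operator. The innovation process is Brownian, so $(1-g)(1+C)(1-g^*)=1$.

Put $S=g+g^*$, $P=gg^*$ and $F=(1-g)C^{1/2}$. Since 1−g is invertible,

$$q:=FF^*=S-P,\qquad Q:=C(1+C)^{-1}=S-g^*g .$$

We have $\mathsf m=\operatorname{tr}Q=\operatorname{tr}q$. Since $e=(1-g)X-g\dot W$, we also have $\mathsf c=\operatorname{tr}q+\operatorname{tr}P$.

Write X as $C^{1/2}$ applied to a second white noise. By (1), Z is half the double Wiener integral of

$$M=\begin{pmatrix}-S&F\\F^*&0\end{pmatrix}.$$

Thus $Z=\frac12\sum\lambda_j(N_j^2-1)$, where the $\lambda_j$ are the eigenvalues of M and the $N_j$ are independent standard normals. Its fourth cumulant is

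$$\kappa_4=3\operatorname{tr}M^4=3\big(\operatorname{tr}S^4+4\operatorname{tr}S^2q+2\operatorname{tr}q^2\big).$$

A Hilbert–Schmidt Volterra operator has $\operatorname{tr}g^k=0$ for k ≥ 2. Expanding and using cyclicity of the trace gives

$$\operatorname{tr}S^2=2\operatorname{tr}P,\qquad \operatorname{tr}S^3=3\operatorname{tr}SP,\qquad \operatorname{tr}S^4=4\operatorname{tr}S^2P-2\operatorname{tr}P^2,$$

$$\operatorname{tr}SP=\operatorname{tr}Sg^*g=\operatorname{tr}S^2-2\operatorname{tr}gQ .$$

Substituting q = S−P gives $\operatorname{tr}M^4=2\operatorname{tr}S^2+8\operatorname{tr}SP$. Therefore

$$\kappa_4=60(\mathsf c-\mathsf m)-48\operatorname{tr}gQ. \tag{7}$$

Now take T = 2 and let X be constant on each unit interval. Regard C and Q as 2×2 matrices in the basis of the two indicator functions. Put

$$a_1=C_{11},\qquad b=\frac{C_{12}}{1+C_{11}},\qquad a_2=C_{22}-bC_{12},\qquad k_j=\frac{\log(1+a_j)}{a_j}.$$

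For 0 < t ≤ 1, the filter at times t and 1+t equals, respectively,

$$\frac{a_1Y_t}{1+a_1t}\qquad\text{and}\qquad\frac{bY_1+a_2(Y_{1+t}-Y_1)}{1+a_2t}.$$

Integrating in t, the compression of g to this basis has entries $g_{jj}=1-k_j$, $g_{21}=bk_2$ and $g_{12}=0$. Hence

$$\operatorname{tr}gQ=\operatorname{tr}Q-k_1Q_{11}-k_2(Q_{22}-bQ_{12}).$$

Choose $C=\begin{pmatrix}1&1\\1&2\end{pmatrix}$, so that $Q=\frac15\begin{pmatrix}2&1\\1&3\end{pmatrix}$. Then

$$\operatorname{tr}gQ=1-\tfrac25\log2-\tfrac13\log\tfrac52\approx0.4173 .$$

Time reversal swaps the two coordinates and gives

$$\operatorname{tr}gQ=1-\tfrac3{10}\log3-\tfrac12\log\tfrac53\approx0.4150 .$$

Reversal preserves $\mathsf c$, $\mathsf m$ and the law of $\imath$ at every SNR. By (7), it changes $EZ^4=\kappa_4+3\mathsf c^2$. ∎

## 6. Proof of Theorem 4

We time-change the log-likelihood ratio into Brownian motion with drift. This device is familiar in sequential analysis and is used for entropy production in [9].

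By the Dambis–Dubins–Schwarz theorem [10, Ch. V, §1], $Z_t=B_{A_t}$, where B is a Brownian motion in a filtration whose initial σ-field contains θ. Hence B is independent of θ. Let $\pi_t(j)=\mathbb P(\theta=j|Y_0^t)$. By (1) and Bayes' formula,

$$B_{A_t}+A_t/2=\imath_t=h+\log\pi_t(\theta)\le h .$$

Since $A_t$ is continuous, $B_u+u/2\le h$ for all $u<A_\infty$. Brownian motion with drift exceeds a level immediately after first hitting it. Therefore $A_\infty\le\tau_h<\infty$.

Lévy's zero–one law gives $\pi_t(\theta)\to1$. Hence $B_{A_\infty}+A_\infty/2=h$, and so $A_\infty=\tau_h$.

The classical first-passage transform is

$$E[e^{-\lambda\tau_h}|\theta]=\exp\!\Big(\frac h2\big(1-\sqrt{1+8\lambda}\big)\Big),\qquad\lambda\ge-\tfrac18 .$$

At λ = α(α−1)/2 it equals $p(\theta)^{\alpha-1}$, which proves (2). For |u| < ¼ it gives

$$\log E[e^{uZ_\infty}|\theta]=hu+\frac h2\big(1-\sqrt{1+4u}\big)=h\sum_{n\ge2}\frac{(2n-2)!}{(n-1)!}\frac{(-u)^n}{n!}.$$

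This identifies the cumulants.

For the last assertion, label the messages by positive integers. After time T, transmit v/θ for a fixed unit vector v. The law of large numbers then determines θ. Given θ, the martingale $Z_t$ is bounded in L², because $E[A_\infty|\theta]=2h$. Conditional Jensen gives $E\varphi(Z_T)\le E\varphi(Z_\infty)$. ∎

## 7. Proof of Theorem 5

Let λ be the marginal of the symmetric measure Γ. Since $\lambda([0,t])=R(t,s)$ is Lipschitz in √t and vanishes at 0, λ is absolutely continuous and

$$\lambda([0,t])\,\lambda(dt)\le L\,dt \tag{8}$$

for some constant L.

Let 𝔥 be the Hilbert space generated by K-valued step functions with the inner product $\int\langle\phi(r),\psi(t)\rangle\,\Gamma(dr,dt)$. The rule $G(x1_{[0,t]})=\langle x,G_t\rangle$ defines an isonormal process on 𝔥. By Cauchy–Schwarz, the natural map L²(λ;K) → 𝔥 is a contraction, and hence so is its tensor square. Norms of $\Sigma_t$ below are Hilbert–Schmidt norms.

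**Step 1: finitely valued X.** Work in the finite-dimensional span of the values of X. Given X, define

$$f_t(w)=-\log E'\exp\!\Big(\langle X'-X,w\rangle-\frac t2|X'-X|^2\Big).$$

By (4),

$$\imath(X;Y_t)=f_t(G_t),\qquad e_t=\nabla f_t(G_t),\qquad \Sigma_t=-\nabla^2f_t(G_t).$$

All derivatives of f of positive order are bounded. Hence $e\in\mathbb D^{1,2}(\mathfrak h)$, with

$$D_ae_t=-\Sigma_t1_{a<t}. \tag{9}$$

Since $e^{-f}$ solves the backward heat equation,

$$\partial_tf+\tfrac12\Delta f=\tfrac12|\nabla f|^2,\qquad f_0(0)=0. \tag{10}$$

Let k be a step function and put $\mathcal E=\exp(G(k)-\|k\|_{\mathfrak h}^2/2)$. Weighting by 𝓔 shifts $G_t$ by the absolutely continuous function $\beta_t$ defined by $\langle\beta_t,x\rangle=\langle k,x1_{[0,t]}\rangle_{\mathfrak h}$. Because $G_t$ has covariance $t\,\mathrm{Id}$, (10) gives, for almost every t,

$$\frac d{dt}E[f_t(G_t+\beta_t)|X]=E\Big[\big(\tfrac12|\nabla f_t|^2+\langle\nabla f_t,\dot\beta_t\rangle\big)(G_t+\beta_t)\,\Big|\,X\Big].$$

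Integrating over [0,s] and using $D\mathcal E=k\mathcal E$,

$$E[Z_R\,\mathcal E|X]=E[\langle e,k\rangle_{\mathfrak h}\,\mathcal E|X]=E[\delta(e)\,\mathcal E|X].$$

These exponentials span a dense subspace of the L² space of the noise. Thus $Z_R=\delta(e)$.

Equation (10) also gives $(\partial_t+\frac12\Delta)|\nabla f|^2=2\langle\nabla f,\nabla^2f\,\nabla f\rangle+\|\nabla^2f\|^2$. Since $E\langle e_t,\Sigma_te_t\rangle=E\|\Sigma_t\|^2$, we recover the known formula (cf. [11])

$$\mathrm{mmse}'(t)=-E\|\Sigma_t\|^2,\qquad\text{so}\qquad\int_0^sE\|\Sigma_t\|^2dt\le E|X|^2. \tag{11}$$

**Step 2: general X.** Take finitely valued functions $X^n$ of X converging to X in L². Apply Lemma 7 to U = X and to U = X⊗X. For each t, it gives $e^n_t\to e_t$ in L² and $\Sigma^n_t\to\Sigma_t$ in L¹, with norms bounded uniformly in n and t. We choose jointly measurable versions of the limits. Then $e^n\to e$ in L²(Ω;𝔥), and $Z_R^n\to Z_R$ in probability.

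By (8) and (11), the kernels $\Sigma^n_t1_{a<t}$ are bounded in $L^2(\mathbb P\otimes\lambda\otimes\lambda)$. They converge in L¹, so they converge weakly in L² to $\Sigma_t1_{a<t}$. The graph of D is a closed subspace and hence weakly closed. Therefore $e\in\mathbb D^{1,2}(\mathfrak h)$, (9) holds, and $e^n\to e$ weakly in $\mathbb D^{1,2}(\mathfrak h)$.

By (M3), $Z_R^n=\delta(e^n)\to\delta(e)$ weakly in L². The weak limit and the limit in probability agree, so $Z_R=\delta(e)$. Now (M3) and (9) give

$$\operatorname{Var}Z_R=\int E\langle e_r,e_t\rangle\,\Gamma(dr,dt)+\int E\operatorname{tr}(\Sigma_r\Sigma_t)\,\nu(dr,dt). \tag{12}$$

**Step 3: comparison with Brownian noise.** Let Φ(r,t,z) be the value of $E\langle e_r,e_t\rangle$ when the two noises have cross-covariance z. We show that $\partial_z\Phi=\Psi$. This is a form of Price's Gaussian interpolation formula [12].

By (11) and Fatou's lemma, $\liminf_nE\|\Sigma^n_t\|^2<\infty$ for almost every t. For such t > 0, the weak-closure argument of Step 2 shows that $e_t$ is a $\mathbb D^{1,2}$ function of the standard Gaussian $G_t/\sqrt t$, with gradient $-\sqrt t\,\Sigma_t$. Since λ is absolutely continuous, Γ-almost every pair (r,t) consists of two such times.

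Fix such a pair. Let $a_k$ be the inner product of the k-th Hermite components of these two functions, averaged over X. Then $\sum k|a_k|<\infty$. With $\rho=z/\sqrt{rt}$, Mehler's formula gives

$$\Phi=\sum_{k\ge0}a_k\rho^k,\qquad \sqrt{rt}\;\Psi=\sum_{k\ge1}ka_k\rho^{k-1}.$$

So $\partial_z\Phi=\Psi$.

Suppose r ≤ t and z = r. The pair of noises is then Brownian, so $Y_t$ is sufficient for X given $(Y_r,Y_t)$. Thus $e_t$ is orthogonal to $e_r-e_t$, and Φ(r,t,r) = mmse(t). It follows that

$$E\langle e_r,e_t\rangle=\mathrm{mmse}(r\vee t)+\int_{r\wedge t}^{R(r,t)}\Psi(r,t,z)\,dz .$$

Because $\Gamma([0,u]^2)=R(u,u)=u$, the image of Γ under (r,t) ↦ r∨t is Lebesgue measure. Hence

$$\int\mathrm{mmse}(r\vee t)\,d\Gamma=\int_0^s\mathrm{mmse}(u)\,du=2I .$$

Substituting in (12) proves (3). Positivity of Γ gives R(r,t) ≥ r∧t, so both correction terms are nonnegative.

**Step 4: equality.** For Brownian noise Γ is carried by the diagonal, so both corrections vanish.

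Otherwise Γ has mass off the diagonal. By symmetry there is then a number u such that both $\{(r,b):b<u<r\}$ and $\{(a,t):a<u<t\}$ have positive Γ-measure. Hence ν ≠ 0.

Let X be nonconstant. By (4), the posteriors are almost surely equivalent to the prior. So $\Sigma_r$ and $\Sigma_t$ are nonzero positive operators with the same kernel, and $\operatorname{tr}(\Sigma_r\Sigma_t)>0$. The last term of (3) is therefore strictly positive. ∎

## 8. Proof of Corollary 6

By Theorem 1(a), identity (1) and Theorem 5,

$$V_{\rm ind}\le\mathsf m\le\mathsf c=2I=V_{\rm Br}\le V_{\rm com}.$$

This proves the conjecture. Now let K = ℝᵈ.

**Common noise.** Here $\Gamma=dr\,dt/(4\sqrt{rt})$ and ν = dr dt/4. By (3) and Cauchy–Schwarz,

$$V_{\rm com}\ge2I+\frac14E\Big\|\int_0^s\Sigma_t\,dt\Big\|^2\ge2I+\frac1{4d}\Big(\int_0^sE\operatorname{tr}\Sigma_t\,dt\Big)^2=2I+\frac{I^2}d .$$

**Independent noise.** In §§3–4 we showed that $\bar\imath^{\,n}\to\bar\imath$ in L² and $E\|e^n\|^2\to2I$. So we may assume that X is finitely valued and nonconstant.

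Put y = s·mmse(s). Given X, expand $\imath=f_s(\sqrt s\,N)$ in Hermite polynomials of the standard Gaussian N. Let $w_k$ be the mean square of the component of degree k. The gradient of $\imath$ in N is $\sqrt s\,e_s$ and its Hessian is $-s\Sigma_s$. Hence

$$V_{\rm ind}=\sum_{k\ge1}w_k,\qquad\sum_{k\ge1}kw_k=y,\qquad w_2=\tfrac12E\big\|E[s\Sigma_s|X]\big\|^2\ge\frac{y^2}{2d}.$$

Therefore

$$V_{\rm ind}\le y-w_2\le\frac d2\Big(1-\big(1-\tfrac yd\big)^2\Big). \tag{13}$$

By (11), $\mathrm{mmse}'\le-\mathrm{mmse}^2/d$. So for 0 ≤ t ≤ s,

$$0<\frac d{\mathrm{mmse}(t)}\le\frac d{\mathrm{mmse}(s)}-(s-t).$$

Taking t = 0 shows that y < d. Taking reciprocals and integrating gives $2I\ge-d\log(1-y/d)$. Together with (13), this yields $V_{\rm ind}\le\frac d2(1-e^{-4I/d})$.

For a standard normal input in one dimension,

$$\bar\imath=\frac{2\sqrt s\,XN-s(N^2-1)}{2(1+s)},\qquad V_{\rm ind}=\frac{s(2+s)}{2(1+s)^2}=\tfrac12\big(1-e^{-4I}\big).$$

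(This variance is misprinted in [3, §III-C], with 1+2s in place of 2+s.) Rescaling and summing over coordinates gives equality for every isotropic Gaussian input. ∎
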